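\documentclass[11pt]{revtex4}
\usepackage{amsmath,amssymb}
\def\ket#1{|{#1}\rangle}
\def\bra#1{\langle{#1}|}
\def\proj#1{|{#1}\rangle\langle{#1}|}
\def\eE{\epsilon_E}
\def\eA{\epsilon_A}

\begin{document}
\title{Singlet levels of nitrogen-vacancy centers in diamond: non-perturbative approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the ordering and bound the spacing of the singlets of the negatively
charged nitrogen-vacancy (NV) center to all orders in the Coulomb repulsion. Our model
consists of two holes that interact on the dangling bonds and hybridize with an
arbitrary valence band. We show that the order $\{{}^3A_2,{}^1E,{}^1A_1\}$ does not
follow from symmetry and repulsion alone, and we find the sharp localization threshold
above which it holds at every interaction strength. For holes that are otherwise
independent, it is enough that $1/8$ of the $e$ orbital lies on the carbon dangling
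bonds. We also replace the first-order rule of equal spacing, which disagrees with
experiment, by optimal inequalities that contain no Coulomb parameter. With published
optical and hyperfine data, they place the $^1E$ level of the model at least about
0.3 eV above the ground state and bound its configuration mixing from both sides.
\end{abstract}

\maketitle

\section{Introduction}

Most applications of the nitrogen-vacancy (NV) center in sensing and quantum
information rely on optical preparation and readout of its spin \cite{review}. Both
processes pass through two singlet levels, $^1A_1$ and $^1E$, and their efficiency
depends on the order, position and orbital composition of these levels
\cite{Goldman,Thiering}. Similar levels occur in other trigonal vacancy centers, where
they are usually hard to observe. It is therefore useful to know which of their
properties can be deduced without computing the interaction.

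The standard analytic result is due to Maze \emph{et al.} \cite{Maze} and Doherty
\emph{et al.} \cite{Doherty}, who worked in the defect-molecule picture
\cite{Coulson}. To first order in the Coulomb interaction, the states
$\{{}^3A_2,{}^1E,{}^1A_1\}$ have energies $\{0,2e,4e\}$, where $e$ is an exchange
integral. Both papers point out that higher configurations may change this picture,
and Ref.~\cite{Doherty} leaves open whether they can make the singlets cross.
Experiments have since confirmed the order \cite{Rogers}, but not the spacing. The
upper gap is 1.19 eV, whereas the lower one is about 0.38 eV
\cite{Goldman,Razinkovas} (see also Ref.~\cite{Blakley}). The corrections are thus
comparable to the first-order term. They have been computed numerically for Hubbard
models \cite{Ranjbar,Choi} and by \emph{ab initio} methods
\cite{Bockstedte,Bhandari,Muechler,Zhang}, and the latest of these studies finds that
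valence band states must be included \cite{Zhang}. Each such calculation concerns one
Hamiltonian. We are not aware of an earlier result that fixes the order, or bounds the
spacing, for all interaction strengths and all hosts.

Here we obtain such results for two holes in any number of orbitals. We use the exact
solution of the two-particle problem with on-site repulsion, which goes back to
Kanamori, Cini and Sawatzky \cite{KCS}. The new step is a comparison between its $E$
and $A_1$ channels, in which all configurations with two $e$-type holes cancel. This
gives a necessary and sufficient condition for the order, sharp thresholds in terms of
the localization of the triplet states, and optimal bounds on the spacing and on the
configuration mixing. All energies are vertical energies at a fixed $C_{3v}$ geometry,
and the conduction band enters only through static screening.

Section \ref{sec:states} defines the model and reduces it by symmetry. Sections
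\ref{sec:order} and \ref{sec:spacing} treat the ordering and the spacing, and Section
\ref{sec:mixing} the $^1E$ wavefunction. Section \ref{sec:overlap} extends the results
to the full set of Coulomb integrals among the dangling bonds. The longer derivations
are given in the appendices.

\section{Two-hole representation}\label{sec:states}

The orbitals available to a hole are the carbon dangling bonds
$\sigma_1,\sigma_2,\sigma_3$, the nitrogen dangling bond $\sigma_N$, and the valence
orbitals of a $C_{3v}$ cluster or supercell. We take them real and orthonormal. Their
number is finite but arbitrary, and no bound below depends on it. The carbon bonds
combine into
\begin{equation}
a_C=\frac{\sigma_1+\sigma_2+\sigma_3}{\sqrt3},\qquad
c_x=\frac{2\sigma_1-\sigma_2-\sigma_3}{\sqrt6},\qquad
c_y=\frac{\sigma_2-\sigma_3}{\sqrt2}.
\end{equation}
The one-hole space is $\mathcal A\oplus(\mathcal E\otimes\mathbb C^2)$. Here
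$\mathcal A$ contains the non-degenerate orbitals, $\mathcal E$ labels the $e$
doublets, and $\mathbb C^2$ carries the index $x,y$. We write $c\in\mathcal E$ for the
doublet $\{c_x,c_y\}$. Singlets and triplets correspond to symmetric and antisymmetric
spatial functions of the two holes.

We consider the Hamiltonian
\begin{equation}\label{eq:H}
H=H_0+3u\sum_{i=1}^3\proj{\sigma_i\sigma_i},\qquad u>0,
\end{equation}
where $H_0$ is any spin-independent two-hole Hamiltonian that is invariant when an
element of $C_{3v}$ acts on one hole alone. Thus $H_0$ may contain any symmetric
crystal field and hopping. It may also contain any interaction, of any strength and
range, that depends only on which shells of equivalent sites the holes occupy. If two
holes repel with energy $U$ on the same carbon bond and $V$ on different carbon bonds,
then $V$ is part of $H_0$ and $3u=U-V$.

By Schur's lemma, $H_0$ splits into blocks $H_{ee}$, $H_{ae}$ and $H_{aa}$, which act
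on $\mathcal E\otimes\mathcal E$, $\mathcal A\otimes\mathcal E$ and
$\mathcal A\otimes\mathcal A$ and leave the indices $x,y$ untouched. From now on we
restrict $H_{ee}$ to functions that are symmetric in the two labels. Each of its
eigenvectors then gives one multiplet $^3A_2+{}^1E+{}^1A_1$. We restrict $H_{aa}$ to
its $^1A_1$ states. Each eigenvector of $H_{ae}$ gives a pair $^3E+{}^1E$. This list
contains all the $^1E$ and $^1A_1$ states.

We assume that the ground level of $H_0$ is a single multiplet of $H_{ee}$, the $e^2$
configuration, with eigenvector $\Omega$ and energy zero. Let $T$ and $M$ be the lowest
eigenvalues of $H_{ae}$ and $H_{aa}$, let $\Psi$ be an eigenvector for $T$, and let
$\Delta$ be the second eigenvalue of $H_{ee}$ (infinite if there is none). We say that
the configurations are in \emph{normal order} if
\begin{equation}
T\le M,\qquad T\le\Delta ,
\end{equation}
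so that the first excited configuration is $ae$, as in Refs.~\cite{Maze,Doherty}.

The last term of Eq.~(\ref{eq:H}) vanishes on antisymmetric functions. The triplets of
$H$ are therefore those of $H_0$, and $T$ is the $^3A_2\to{}^3E$ transition energy. The
numbers
\begin{equation}
Z_0=|\langle cc|\Omega\rangle|^2,\qquad Z_1=|\langle a_Cc|\Psi\rangle|^2
\end{equation}
are the probabilities of finding both holes on the carbon bonds in the exact $^3A_2$
and $^3E$ states. We assume $Z_0>0$.

The singlet sectors are shown in Table \ref{t:sectors} and derived in Appendix
\ref{app:secular}. We denote their lowest energies by $\eE$ and $\eA$. Both terms of $H$
are non-negative, and only the triplet built on $\Omega$ is annihilated by both. Hence
$^3A_2$ is the unique ground term, and $\eE,\eA>0$.

\begin{table}[h]
\caption{Exact form of $H$ in the $^1A_1$ sector and in either row of the $^1E$ sector.}
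\begin{tabular}{c|c|c}
\hline
Sector & Hamiltonian & Vector\\ \hline
$^1E$ & $(H_{ee}\oplus H_{ae})+u\proj{v_E}$ & $v_E=\ket{cc}\oplus\sqrt2\,\ket{a_Cc}$\\
$^1A_1$ & $(H_{ee}\oplus H_{aa})+u\proj{v_A}$ & $v_A=\sqrt2\,\ket{cc}\oplus\ket{a_Ca_C}$\\
\hline
\end{tabular}
\label{t:sectors}
\end{table}

In terms of the pair propagators
\begin{gather}
\Pi_{ee}(z)=\bra{cc}(H_{ee}-z)^{-1}\ket{cc},\qquad
\Pi_{ae}(z)=\bra{a_Cc}(H_{ae}-z)^{-1}\ket{a_Cc},\nonumber\\
\Pi_{aa}(z)=\bra{a_Ca_C}(H_{aa}-z)^{-1}\ket{a_Ca_C},
\end{gather}
the secular functions of the two sectors are
\begin{equation}\label{eq:F}
F_E=\frac1u+\Pi_{ee}+2\Pi_{ae},\qquad F_A=\frac1u+2\Pi_{ee}+\Pi_{aa}.
\end{equation}
They obey a \emph{sign rule} (Appendix \ref{app:secular}):
\begin{equation}\label{eq:sign}
\begin{aligned}
\operatorname{sgn}F_E(z)&=\operatorname{sgn}(z-\eE)&&\text{for }0<z<\min(T,\Delta),\\
\operatorname{sgn}F_A(z)&=\operatorname{sgn}(z-\eA)&&\text{for }0<z<\min(M,\Delta).
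\end{aligned}
\end{equation}
Keeping only the pole $-Z_0/z$ of $\Pi_{ee}$ gives $\eE=Z_0u$ and $\eA=2Z_0u$. This is
the result of Ref.~\cite{Maze}, with $2e=Z_0u$.

\section{Ordering of the singlets}\label{sec:order}

The propagator $\Pi_{ee}$ drops out of the combination
\begin{equation}\label{eq:identity}
F_A-2F_E=\Pi_{aa}-4\Pi_{ae}-\frac1u .
\end{equation}
Suppose that $\eE<\min(T,M,\Delta)$, and evaluate Eq.~(\ref{eq:identity}) at $z=\eE$,
where $F_E=0$. The sign rule gives
\begin{equation}\label{eq:criterion}
\operatorname{sgn}(\eA-\eE)=
\operatorname{sgn}\Big[\frac1u+4\Pi_{ae}(\eE)-\Pi_{aa}(\eE)\Big].
\end{equation}
This is an exact criterion. Configurations of type $ae$ lower $^1E$ and favor the
first-order sequence, while those of type $a^2$ lower $^1A_1$ and oppose it. The
outcome can be decided without knowing $u$.

\emph{If the configurations are in normal order and}
\begin{equation}\label{eq:threshold}
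Z_1\ge\frac{T}{4M},
\end{equation}
\emph{then $0<\eE<\eA$ for every $u>0$. In particular, $Z_1\ge1/4$ is always
sufficient.}

To see this, take $0<z<T$. The spectral decompositions give
\begin{equation}
\Pi_{ee}\ge-\frac{Z_0}{z},\qquad \Pi_{ae}\ge\frac{Z_1}{T-z},\qquad
\Pi_{aa}\le\frac1{M-z}\le\frac{T}{M}\,\frac1{T-z}.
\end{equation}
For any $Z_1>0$, the first two bounds show that $F_E\ge1/u$ at $z=Z_0T/(Z_0+2Z_1)$.
Therefore
\begin{equation}\label{eq:ceiling}
\eE<\frac{Z_0\,T}{Z_0+2Z_1}<T,
\end{equation}
and Eq.~(\ref{eq:criterion}) applies. The last two bounds and Eq.~(\ref{eq:threshold})
give $\Pi_{aa}\le4\Pi_{ae}$, which proves the statement.

The threshold is sharp. For any $M\ge T>0$ and $0<Z_1<T/4M$, some Hamiltonian of the
form (\ref{eq:H}) is in normal order and has $^1A_1$ below $^1E$ (Appendix
\ref{app:sharp}).

A condition on the ground state alone is available when the holes move independently
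in the host. Let
\begin{equation}\label{eq:indep}
H_0=h\otimes1+1\otimes h+W,
\end{equation}
where $W\ge0$ acts only on $\mathcal A\otimes\mathcal A$. An example of $W$ is the
on-site repulsion on the nitrogen. Let the lowest level of $h$ be a single $e$ doublet,
with weight $Z$ on the three carbon bonds. Nothing else is assumed about $h$.

\emph{If $Z\ge1/8$, then $\eE\le\eA$ for every $u>0$, and the inequality is strict
whenever $^1E$ lies below the first excited triplet. For every $0<Z<1/8$ there is a
Hamiltonian of this type with $\eA<\eE$.}

The proof is given in Appendices \ref{app:indep} and \ref{app:sharp}. A simple inverted
example has $W=0$ and $Z=1/10$, with $a_C$ an eigenvector of $h$ at energy $T$. Let $u$
and the energy of the remaining part of $c$ tend to infinity. The secular equations
become $Z^2/z=2Z/(T-z)$ and $2Z^2/z=1/(2T-z)$, so that
\begin{equation}
\eA\to\frac{2T}{51},\qquad \eE\to\frac{T}{21}.
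\end{equation}
Here the interaction is purely repulsive and the ground state is $^3A_2$, yet $^1A_1$
is the lower singlet. Some hypothesis beyond symmetry is therefore unavoidable.

We can also locate the higher singlets. Since $H\ge H_0$, in normal order the second
level of each sector of Table \ref{t:sectors} lies at or above $T$. It was suggested in
Ref.~\cite{Doherty} that repulsion from still higher singlets might push $^1E(ae)$
below $^3E$. In the present model this cannot happen at any coupling strength.

The weights $Z_0$ and $Z_1$ can be estimated from hyperfine data. Let $P_C$ project on
the carbon bonds, and let $f_0$ and $f_1$ be the fractions of the spin density on these
bonds in $^3A_2$ and $^3E$. For two holes with parallel spins,
$f_n=\langle P_C\otimes1\rangle$. From $(1-P_C)\otimes(1-P_C)\ge0$ we obtain
\begin{equation}\label{eq:frechet}
Z_n\ge2f_n-1 .
\end{equation}
The usual atomic-orbital estimate is $f=3(a/3777\,{\rm MHz}+b/107.4\,{\rm MHz})$
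\cite{Morton}, where $a$ and $b$ are the contact and dipolar constants of a
nearest-neighbor $^{13}$C nucleus. The measured ground state values, $a=147$ MHz and
$b=26$ MHz \cite{Felton}, give $f_0\approx0.84$. The values calculated for the relaxed
excited state, $a=80$ MHz and $b=23$ MHz \cite{Gali}, give $f_1\approx0.71$. On these
estimates $Z_0\gtrsim0.68$ and $Z_1\gtrsim0.4$, and the NV center satisfies both
thresholds.

\section{Spacing of the singlets}\label{sec:spacing}

Equal spacing means that $1/\eE-2/\eA$ vanishes. This combination is convenient
because $u$ cancels from it.

\emph{If the configurations are in normal order and $\eE\le\eA<T$, then}
\begin{align}
Z_0\Big(\frac1{\eE}-\frac2{\eA}\Big)&\le\frac{2}{T-\eE},\label{eq:upper}\\
Z_0\Big(\frac1{\eE}-\frac2{\eA}\Big)&\ge\frac{2Z_1}{T-\eE}-\frac1{M-\eA}
-(1-Z_0)\Big(\frac2{T-\eA}-\frac1{T-\eE}\Big).\label{eq:lower}
\end{align}

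These inequalities are derived in Appendix \ref{app:spacing}. Both right-hand sides
vanish as $T\to\infty$, which recovers $\eA=2\eE$. Neither inequality can be improved
(Appendix \ref{app:sharp}). In fact, any $Z_0\in(0,1]$ and any energies
$0<2\eE<\eA<T$ that satisfy Eq.~(\ref{eq:upper}) strictly are realized by some
Hamiltonian (\ref{eq:H}) in normal order. In this range, which is the one observed,
Eq.~(\ref{eq:upper}) is the only constraint on the four quantities.

For the four dangling bonds without the host, the direction of the deviation is fixed
as well. Allow arbitrary symmetric site energies and hoppings. Besides $U$ and $V$, let
$V'$ be the carbon--nitrogen repulsion and $U_N$ the repulsion on the nitrogen. Assume
only that the on-site terms dominate, in the sense that $U>V$ and $U_N+V\ge2V'$.

\emph{Whenever the ground term of this extended Hubbard model is $^3A_2$,}
\begin{equation}\label{eq:four}
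\eA\ge2\eE>0,
\end{equation}
\emph{and the first inequality is strict if $\eE<T$.}

The proof is in Appendix \ref{app:indep}. Thus the upper gap is never smaller than the
lower one, in agreement with experiment. The result also offers a reason why a single
interaction parameter in a localized basis was enough to reproduce the level scheme in
Ref.~\cite{Muechler}.

Equation (\ref{eq:upper}) bounds the position of the singlets using only spin-allowed
transition energies. With $g=\eA-\eE$ it reads
$Z_0(g-\eE)(T-\eE)\le2\eE(\eE+g)$, or
\begin{equation}\label{eq:floor}
\eE\ge\frac{\sqrt{B^2+4Z_0(2-Z_0)\,gT}-B}{2(2-Z_0)},\qquad B=2g+Z_0(g+T).
\end{equation}
The first form shows that $Z_0$ may be replaced by any positive lower bound. For
$T=2.18$ eV \cite{Davies,Doherty}, $g=1.19$ eV and $Z_0\ge0.68$, we find
$\eE\ge0.34$ eV. Lowering $g$ to 1.10 eV, to allow for lattice relaxation in $^1E$,
gives 0.33 eV. A much more cautious spin fraction, $f_0=0.72$, gives 0.26 eV for either
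value of $g$. These numbers inherit the uncertainty of the inputs, but no parameter has
been fitted. The value inferred from intersystem crossing is about 0.38 eV
\cite{Goldman,Razinkovas}, whereas the first-order rule would require $\eE=g=1.19$ eV.

\section{Configuration mixing}\label{sec:mixing}

The lower singlet contains an admixture of $ae$ configurations, which contributes to
its Jahn-Teller coupling and to its decay into the ground state \cite{Thiering}. Let
$\kappa$ be the norm of its $ae$ component divided by the modulus of its amplitude on
$\Omega$. For three orbitals this is the magnitude of the coefficient $\kappa$ of
Ref.~\cite{Doherty}, which is a free parameter there.

\emph{Under the conditions of Eq.~(\ref{eq:upper}),}
\begin{equation}\label{eq:kappa}
\sqrt{\frac{Z_0}{2}}\,\Big(1-\frac{2\eE}{\eA}\Big)\le\kappa\le
\sqrt{\frac{2}{Z_0}}\;\frac{\eE}{T-\eE}.
\end{equation}

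The derivation is in Appendix \ref{app:spacing}. A ratio $\eA/\eE$ larger than two
therefore forces a definite amount of mixing, and the two bounds meet when
Eq.~(\ref{eq:upper}) is saturated. For $\eE=0.38$ eV, $\eA=1.57$ eV, $T=2.18$ eV and
$Z_0\ge0.68$ we obtain $0.30\le\kappa\le0.37$. If the vertical value of $\eE$ is 0.1 eV
higher, the interval widens to $0.22\le\kappa\le0.49$. Both ranges are compatible with
the $ae$ weight of about one tenth estimated in Ref.~\cite{Thiering}.

\section{The effect of overlap between dangling bonds}\label{sec:overlap}

Equation (\ref{eq:H}) leaves out exchange, pair hopping and correlated hopping between
dangling bonds. We now replace its last term by the complete Coulomb tensor of the four
bonds. The kernel may be bare or screened, provided that it is real, symmetric,
positive semidefinite and invariant under $C_{3v}$. Write $(\rho|\rho')$ for the
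interaction between two densities, let $a_i$ run over $a_C$ and $\sigma_N$, and define
\begin{equation}
J=(c_xc_y|c_xc_y),\qquad D_i=\tfrac12(c_x^2-c_y^2|a_ic_x),\qquad
K_{ij}=(a_ic_x|a_jc_x).
\end{equation}
We assume $J>0$. In Appendix \ref{app:overlap} we show that $H_0$ can be redefined so
that it keeps its invariance and still gives the triplets exactly. Table
\ref{t:sectors} then holds with $u=2J$ and with the replacements
\begin{gather}
\ket{a_Cc}\to\ket{l}=\sum_i\frac{D_i}{\sqrt2J}\ket{a_ic},\qquad
\ket{a_Ca_C}\to\ket{k}=\sum_{ij}\frac{K_{ij}}{2J}\ket{a_ia_j},\nonumber\\
H_{ae}\to H_{ae}+X,\qquad
X=2\sum_{ij}\Big(K_{ij}-\frac{D_iD_j}{J}\Big)\ket{a_ic}\bra{a_jc}\ \ge0 .
\label{eq:replace}
\end{gather}
When the bonds do not overlap, $X=0$ and the two vectors are the original ones.

The assumptions of Section \ref{sec:states} now refer to the redefined $H_0$. Equations
(\ref{eq:F})--(\ref{eq:criterion}) keep their form, and in normal order there is still
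no second $^1E$ or $^1A_1$ level below $T$. The right-hand side of
Eq.~(\ref{eq:upper}) is multiplied by $\|l\|^2$. The lower and upper bounds in
Eq.~(\ref{eq:kappa}) are divided and multiplied by $\|l\|$, respectively. In normal
order and for $\eE<T$, the sequence $\eE<\eA$ is guaranteed if
\begin{equation}\label{eq:threshold2}
T'\equiv T+\bra\Psi X\ket\Psi\le M
\qquad\text{and}\qquad
|\langle l|\Psi\rangle|^2\ge\|k\|^2\,\frac{T'}{4M}.
\end{equation}

Without the host, the overlap parameters can be eliminated altogether. Let $T$ and
$T_2$ be the two $^3E$ levels of the four-orbital model, and $\eE,\eE',\eE''$ its three
$^1E$ levels. \emph{For any such kernel, if the ground term is $^3A_2$, then}
\begin{equation}\label{eq:det}
\eA\le2\eE\,\frac{\eE'}{T}\,\frac{\eE''}{T_2}.
\end{equation}
A large ratio $\eA/\eE$ therefore requires large singlet--triplet splittings in the
excited configurations.

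Interactions outside the dangling bonds that distinguish between sites of one shell
are not solved exactly here. If they form a symmetric operator $R\ge0$, they cannot
lower $^1A_1$, and they raise $^1E$ by at most the expectation value of $R$ in that
state. The order of the singlets survives as long as this expectation value is smaller
than $\eA-\eE$.

\section{Conclusions}

We have extended the first-order theory of the NV singlets to arbitrary interaction
strength and arbitrary hybridization with the valence band. The order
$\{{}^3A_2,{}^1E,{}^1A_1\}$ is guaranteed by localization on the carbon dangling bonds,
with sharp thresholds below which it can fail. The rule of equal spacing is replaced by
optimal inequalities that are consistent with the observed levels and restrict the
composition of the lower singlet. These are exact statements about two-hole
Hamiltonians at fixed geometry; vibronic effects and explicit excitations into the
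conduction band lie outside their scope. The derivations use no property of diamond, so
they apply to the same model of any trigonal center with three equivalent dangling
bonds and two holes.

\appendix

\section{Singlet sectors and sign rule}\label{app:secular}

With $\theta_i=2\pi(i-1)/3$ we have
$\sigma_i=a_C/\sqrt3+\sqrt{2/3}\,(c_x\cos\theta_i+c_y\sin\theta_i)$. Using
$\cos2\theta_i=\cos\theta_i$ and $\sin2\theta_i=-\sin\theta_i$, we find for the
two-hole functions
\begin{align}
\sum_i\sigma_i\sigma_i&=(c_xc_x+c_yc_y)+a_Ca_C,\nonumber\\
\sqrt2\sum_i\cos\theta_i\,\sigma_i\sigma_i&=\frac{c_xc_x-c_yc_y}{\sqrt2}+(a_Cc_x+c_xa_C),\\
\sqrt2\sum_i\sin\theta_i\,\sigma_i\sigma_i&=-\frac{c_xc_y+c_yc_x}{\sqrt2}+(a_Cc_y+c_ya_C).\nonumber
\end{align}
These three vectors are orthogonal, have squared norm 3, and span the doubly occupied
states. The sum of their outer products is therefore
$3\sum_i\proj{\sigma_i\sigma_i}$. In terms of normalized singlets, the first is $v_A$
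and the other two are the two rows of $v_E$. This gives Table \ref{t:sectors}.

Next, let $L$ be Hermitian, with simple lowest eigenvalue 0 and second eigenvalue
$\lambda$, and let $0<z<\lambda$. The determinant of a rank-one perturbation is
\begin{equation}
\det(L+u\proj v-z)=u\,F(z)\det(L-z),\qquad F(z)=\frac1u+\bra v(L-z)^{-1}\ket v .
\end{equation}
We have $\det(L-z)<0$. Since $u>0$, all eigenvalues of $L+u\proj v$ other than the
lowest one, $\epsilon$, are at least $\lambda$. The left-hand side thus has the sign of
$\epsilon-z$, and $F(z)$ has the sign of $z-\epsilon$. This proves
Eq.~(\ref{eq:sign}). Note also that $\epsilon\le\lambda$, because some combination of
the two lowest eigenvectors of $L$ is orthogonal to $v$.

\section{Independent holes and the four-bond model}\label{app:indep}

Consider Eq.~(\ref{eq:indep}), with the lowest doublet of $h$ at zero. Let $\alpha_i>0$
be the eigenvalues of $h$ in $\mathcal A$, and let $p_i$ be the weights of $a_C$ in
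the eigenvectors, so that $\sum_ip_i=1$. Then $T=\min_i\alpha_i$ and $M\ge2T$. The
first excited triplet lies at $\tau=\min(T,\Delta)$, and $\eE\le\tau$ by the last
remark of Appendix \ref{app:secular}. Define $S(z)=\sum_ip_i/(\alpha_i-z)$, which is
positive and increasing for $z<T$.

For $z<T$, every term in the spectral sum for $\Pi_{ae}$ is non-negative. Keeping only
those with the $e$ hole in the lowest doublet gives
\begin{equation}\label{eq:b1}
\Pi_{ae}(z)\ge Z\,S(z).
\end{equation}
For $z<2T$, dropping $W\ge0$ can only increase $\Pi_{aa}$, because inversion reverses
the order of positive operators. We then use $1/(s+t)\le(1/s+1/t)/4$, with
$s=\alpha_i-z/2$ and $t=\alpha_j-z/2$, to obtain
\begin{equation}\label{eq:b2}
\Pi_{aa}(z)\le\sum_{ij}\frac{p_ip_j}{\alpha_i+\alpha_j-z}\le\frac12\,S(z/2).
\end{equation}
For $0<z<\tau$ and $Z\ge1/8$, Eq.~(\ref{eq:identity}) now gives
\begin{equation}
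F_A(z)-2F_E(z)\le\Big(\frac12-4Z\Big)S(z)-\frac1u<0 .
\end{equation}
For every $0<z<\eE$ we have $F_E(z)<0$, hence $F_A(z)<0$ and $\eA>z$. Thus
$\eA\ge\eE$. If $\eE<\tau$, we may take $z=\eE$ and obtain $\eA>\eE$.

For the four-bond model, let $n=\proj{\sigma_N}$. Checking each pair of sites shows
that the interaction equals
\begin{equation}
V+(V'-V)(n\otimes1+1\otimes n)+(U_N+V-2V')\,n\otimes n
+(U-V)\sum_i\proj{\sigma_i\sigma_i}.
\end{equation}
The first two terms can be absorbed in $h$, and the third is an allowed $W$. The $^3E$
energies relative to $^3A_2$ are the $\alpha_i$, so a $^3A_2$ ground term implies
$\alpha_i>0$. There is only one doublet, so $Z=1$, $\Delta=\infty$, $\Pi_{ee}=-1/z$ and
$\Pi_{ae}=S$. For $0<z<T$, Eq.~(\ref{eq:b2}) gives
\begin{equation}
F_A(2z)-F_E(z)=\Pi_{aa}(2z)-2S(z)\le-\frac32\,S(z)<0 .
\end{equation}
The sign rule applies to $F_A(2z)$ because $2z<M$. Hence $\eA>2z$ for every $z<\eE$,
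and also for $z=\eE$ if $\eE<T$. This proves Eq.~(\ref{eq:four}).

\section{Spacing and mixing}\label{app:spacing}

Write $\Pi_{ee}(z)=-Z_0/z+\sum_nw_n/(\lambda_n-z)$, where $w_n\ge0$,
$\sum_nw_n=1-Z_0$ and $\lambda_n\ge T$. Both singlets lie below $T$, so
$F_E(\eE)=F_A(\eA)=0$. Subtracting these equations eliminates $u$:
\begin{equation}\label{eq:exact}
Z_0\Big(\frac1{\eE}-\frac2{\eA}\Big)=2\Pi_{ae}(\eE)-\Pi_{aa}(\eA)
-\sum_nw_n\,\phi(\lambda_n),\qquad
\phi(\lambda)=\frac2{\lambda-\eA}-\frac1{\lambda-\eE}.
\end{equation}
Since $\eE\le\eA$, the function $\phi$ is positive and decreasing for $\lambda>\eA$.
The three terms therefore satisfy
\begin{gather}
\frac{Z_1}{T-\eE}\le\Pi_{ae}(\eE)\le\frac1{T-\eE},\qquad
0\le\Pi_{aa}(\eA)\le\frac1{M-\eA},\nonumber\\
0\le\sum_nw_n\,\phi(\lambda_n)\le(1-Z_0)\,\phi(T).\label{eq:three}
\end{gather}
Equations (\ref{eq:upper}) and (\ref{eq:lower}) follow.

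The $^1E$ eigenvector is proportional to $[(H_{ee}\oplus H_{ae})-\eE]^{-1}v_E$. The
amplitude of this vector on $\Omega$ has modulus $\sqrt{Z_0}/\eE$, and its $ae$
component is $\sqrt2\,\chi$, with $\chi=(H_{ae}-\eE)^{-1}\ket{a_Cc}$. Hence
$\kappa=\sqrt{2/Z_0}\;\eE\|\chi\|$. From $H_{ae}\ge T$ we get $\|\chi\|\le1/(T-\eE)$.
The Cauchy-Schwarz inequality and Eq.~(\ref{eq:exact}) give
\begin{equation}
\|\chi\|\ge\Pi_{ae}(\eE)\ge\frac{Z_0}{2}\Big(\frac1{\eE}-\frac2{\eA}\Big).
\end{equation}
This proves Eq.~(\ref{eq:kappa}).

\section{Sharpness of the bounds}\label{app:sharp}

In all the examples, $\mathcal A$ is spanned by $a_C$. Further orbitals can be added,
uncoupled and at high energy. The blocks of $H_0$ may be chosen independently, and
$\eta$ denotes a small positive number.

For the threshold $1/8$, take Eq.~(\ref{eq:indep}) with $W=0$ and with $a_C$ at energy
1. Take three doublets at energies $0$, $\eta$ and $1/\eta$, in which $c$ has weights
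$Z$, $\eta$ and $1-Z-\eta$, and set $u=1/\eta$. The propagator $\Pi_{ee}$ has a pole
at $\Delta=\eta$ with non-zero weight. Thus $F_E\to+\infty$ as $z$ increases to $\eta$,
and $\eE<\eta$. As $\eta\to0$, the bracket in Eq.~(\ref{eq:criterion}) tends to
$4Z-1/2$, which is negative for $Z<1/8$.

In the remaining examples $\dim\mathcal E=2$. Unless stated otherwise, every eigenvalue
of $H_0$ other than $0$, $T$ and $M$ equals $1/\eta$.

For the threshold (\ref{eq:threshold}), fix $T$, $M$ and $Z_1>0$, and take $Z_0=\eta$
and $u=1/\eta$. Equation (\ref{eq:ceiling}) shows that $\eE\to0$. The bracket in
Eq.~(\ref{eq:criterion}) then tends to $4Z_1/T-1/M$, which is negative for $Z_1<T/4M$.

For Eq.~(\ref{eq:upper}), prescribe $Z_0$ and energies $0<2\eE<\eA<T$ that satisfy it
strictly, and set $M=1/\eta$. The condition $F_A(\eA)=0$ fixes
$1/u=2Z_0/\eA+O(\eta)$, which is positive. The condition $F_E(\eE)=0$ is linear in
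$Z_1$ and gives
\begin{equation}
Z_1=\frac{Z_0}{2}\,(T-\eE)\Big(\frac1{\eE}-\frac2{\eA}\Big)+O(\eta).
\end{equation}
This lies in $(0,1)$ for small $\eta$. By the sign rule, the resulting Hamiltonian has
exactly the prescribed levels.

For Eq.~(\ref{eq:lower}), place all excited levels of $H_{ee}$ at $T$, and take $u$
small enough that $\eE<\eA<T$. The two upper bounds on the subtracted terms in
Eq.~(\ref{eq:three}) are then equalities. The lower bound on $\Pi_{ae}$ becomes one as
$\eta\to0$.

\section{General Coulomb integrals}\label{app:overlap}

Products of two real dangling-bond orbitals transform as $A_1$ or $E$, and an invariant
kernel does not couple the two types. The $A_1$ densities give a sum of products of
totally symmetric one-hole operators, which is allowed in $H_0$. The $E$ densities are
$\big(\tfrac12(c_x^2-c_y^2),-c_xc_y\big)$ and $(a_ic_x,a_ic_y)$. They give
\begin{equation}
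V_E=\sum_{\mu\nu}G_{\mu\nu}\sum_{s=x,y}Q_\mu^s\otimes Q_\nu^s,\qquad
G=\begin{pmatrix}J&D^{\sf T}\\D&K\end{pmatrix},
\end{equation}
where $Q_0^x=\proj{c_x}-\proj{c_y}$,
$Q_0^y=-\ket{c_x}\bra{c_y}-\ket{c_y}\bra{c_x}$ and
$Q_i^s=\ket{a_i}\bra{c_s}+\ket{c_s}\bra{a_i}$. The matrix $G$ is a Gram matrix. Its
Schur complement $K-DD^{\sf T}/J$ is therefore positive semidefinite, and $X\ge0$.

Between normalized states, the non-zero elements of $V_E$ are the following, together
with their transposes:
\begin{equation}\label{eq:elements}
\begin{array}{ll}
^3A_2: & \bra{cc}V_E\ket{cc}=-2J,\\
^3E: & \bra{a_ic}V_E\ket{a_jc}=-K_{ij},\\
^1E: & \bra{a_ic}V_E\ket{cc}=2D_i,\qquad \bra{a_ic}V_E\ket{a_jc}=K_{ij},\\
^1A_1: & V_E\ket{cc}=2J\ket{cc}+\sqrt2\sum_{ij}K_{ij}\ket{a_ia_j}.
\end{array}
\end{equation}
Let $P=\proj{c_x}+\proj{c_y}$ and $\hat K=\sum_{ij}K_{ij}\ket{a_i}\bra{a_j}$, and
define
\begin{equation}
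H_0=H-V_E-2J\,P\otimes P-\hat K\otimes P-P\otimes\hat K-2J\proj k .
\end{equation}
This operator is invariant when the group acts on one hole. By
Eq.~(\ref{eq:elements}), $H-H_0$ vanishes on all triplets. It equals $2J\proj{v_A}$ in
the $^1A_1$ sector and $2J\proj{v_E}+X$ in the $^1E$ sector, with
$v_A=\sqrt2\ket{cc}\oplus\ket k$ and $v_E=\ket{cc}\oplus\sqrt2\ket l$. This proves
Eq.~(\ref{eq:replace}).

Since $H_{ae}+X\ge T$, the sign rule and Eq.~(\ref{eq:exact}) remain valid. In Appendix
\ref{app:spacing} we now have $\Pi_{ae}\le\|l\|^2/(T-\eE)$ and
$\Pi_{ae}/\|l\|\le\|\chi\|\le\|l\|/(T-\eE)$, which gives the stated factors of
$\|l\|$. For a positive operator $N$, the Cauchy-Schwarz inequality gives
$\bra lN^{-1}\ket l\ge|\langle l|\Psi\rangle|^2/\bra\Psi N\ket\Psi$. Taking
$N=H_{ae}+X-z$, with $0<z<T$ and $T'\le M$, we obtain
\begin{equation}
\Pi_{ae}(z)\ge\frac{|\langle l|\Psi\rangle|^2}{T'-z},\qquad
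\Pi_{aa}(z)\le\frac{\|k\|^2}{M-z}\le\frac{T'}{M}\,\frac{\|k\|^2}{T'-z}.
\end{equation}
Equation (\ref{eq:threshold2}) thus implies $\Pi_{aa}\le4\Pi_{ae}$, and
Eq.~(\ref{eq:criterion}) gives $\eE<\eA$.

Finally, in the four-orbital model $H_{ee}=0$, and $H_{ae}$ has eigenvalues
$T,T_2>0$. The element $\bra{cc}H\ket{cc}$ of the $^1E$ matrix is $u$, and its Schur
complement is $H_{ae}+X$. Hence
\begin{equation}
\eE\,\eE'\,\eE''=u\det(H_{ae}+X)\ge u\,T\,T_2 .
\end{equation}
Using $\ket{cc}$ as a trial state in the $^1A_1$ sector gives $\eA\le2u$, and
Eq.~(\ref{eq:det}) follows.

\end{document}
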